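\documentclass[11pt,fleqn]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{fullpage}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\L{\mathbb{L}}
\def\F{\mathcal{F}}
\def\B{\mathcal{B}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}
\title{Iterations of dependent random maps as iterations of a single map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Debaly and Truquet on dependent random maps that contract in conditional expectation. The sequence of maps is replaced by one map acting on adapted processes. A single inequality for two orbits of this map gives the almost sure convergence of the backward iterations, their rate in $\L^p$, the moment bound, the loss of the initial state and uniqueness. The extension to several lags follows without a companion matrix. The argument is self-contained and quotes neither a fixed point theorem nor the completeness of a function space.
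\end{abstract}

\section{Introduction}
A nonlinear time series with exogenous covariates is rarely a Markov chain, because the covariates have a memory of their own. Even the existence of such a series has to be proved by other means. A common formulation is
\begin{equation}\label{model}
X_t=f_t(X_{t-1}),\qquad f_t=F(\cdot,\zeta_t),\qquad t\in\Z,
\end{equation}
where $\zeta_t$ collects the covariates and the noise. A solution is sought as the limit of the backward iterations $f_t\circ\cdots\circ f_{t-s}(x)$ when $s\to\infty$. For independent maps, this method was developed by \citet{Letac}, \citet{DF} and \citet{WS}. \citet{Elton} treated stationary maps that are almost surely Lipschitz.

\citet{DT} showed that contraction in conditional expectation is enough. Their main result (their Theorem 2, extended to several lags in their Theorem 4) requires no independence, stationarity or continuity of the maps. Their proof follows \citet{WS} and is the only proof of the full statement known to us. It is already elementary, but three parts of it can be simplified.

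\paragraph{1.} The contraction is iterated three separate times: for existence, for independence from the initial state and for uniqueness. The first two computations keep track of complete and incomplete blocks of maps.

\paragraph{2.} Passing to the limit takes two auxiliary moment bounds and two applications of Fatou's lemma. The uniqueness argument also uses, without proof, that the limit solves (\ref{model}). For discontinuous maps this is not a consequence of almost sure convergence alone.

\paragraph{3.} With several lags, the state space is enlarged, and an eigenvector argument is needed to bound the spectral radius of a block companion matrix.

\medskip
In this paper we iterate instead the single map $T$ that sends a process $U$ to the process $(f_t(U_{t-1}))_{t\in\Z}$, and we measure distances uniformly in time. Initial states, their images and competing solutions then belong to the same space. The three computations in the first point become one inequality, (\ref{key}) below. Its left-hand side dominates the distance to the limit, which removes the auxiliary bounds and Fatou's lemma. Finally, a supremum over time is unchanged by a lag, so the companion matrix is not needed.

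The ingredients have a history. Summing the distances between consecutive iterates is the classical step in the proofs of the Banach and Riesz--Fischer theorems. We share it with \citet{WS} and \citet{DT}, and we keep the standard argument of the latter for ergodicity. For deterministic equations, the use of $T$ on bounded sequences, with a contracting iterate, is known; see \citet[Lemma C.1 and Proposition C.2]{PS}. This is the closest antecedent of our argument. Contractions on spaces of random elements are used by \citet{HR} for random fractals, and moment distances that are uniform in time are customary for stochastic differential equations, as in \citet{FL}. Vector-valued distances go back to \citet{Perov}. In the stationary case, $T$ is the graph transform, which \citet{FMP} use to extend Elton's theorem. Our contribution is to apply these ideas to adapted processes, where conditional contraction becomes ordinary contraction, and to draw the conclusions from one estimate.

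Other related results have different scopes. \citet{Kloeckner}, for independent maps, and \citet{OR}, for state-space systems, work with distributions and Wasserstein distances. \citet{GLR} consider Lipschitz or monotone maps with stationary inputs. \citet{Truquet} extends conditional contraction to infinitely many lags, also with stationary inputs.

Section \ref{general} contains the statements, with comments and an example. Section \ref{conc} concludes, and all the proofs are in Section \ref{proofs}.

\section{General results}\label{general}
Throughout, $(E,d)$ is a complete separable metric space, $E'$ is a Polish space and $F:E\times E'\to E$ is measurable. The $E'$-valued process $\zeta=(\zeta_t)_{t\in\Z}$ is adapted to a filtration $(\F_t)_{t\in\Z}$. We write $f_t=F(\cdot,\zeta_t)$ and $f_s^t=f_t\circ\cdots\circ f_s$ for $s\leq t$. The norm of $\L^p$ is denoted by $\Vert\cdot\Vert_p$.

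\subsection{Contraction in conditional expectation}
Fix $p\geq1$, $L>0$, $\kappa\in(0,1)$ and an integer $m\geq1$. The assumptions are those of \citet{DT}.

\paragraph{A1} For some $x_0\in E$, we have $\sup_{t\in\Z}\Vert d(f_t(x_0),x_0)\Vert_p<\infty$.

\paragraph{A2} For each $t\in\Z$, there is a null set outside which, for all $x,y\in E$,
\begin{align*}
\E\left[d^p\left(f_t(x),f_t(y)\right)\mid\F_{t-1}\right]&\leq L^pd^p(x,y),\\
\E\left[d^p\left(f_t^{t+m-1}(x),f_t^{t+m-1}(y)\right)\mid\F_{t-1}\right]&\leq\kappa^pd^p(x,y).
\end{align*}
As in their paper, these expectations are integrals against a regular conditional distribution of $(\zeta_t,\ldots,\zeta_{t+m-1})$ given $\F_{t-1}$.

\begin{theo}[Debaly and Truquet]\label{main}
Under {\bf A1-A2}, the following statements hold.
\begin{enumerate}
\item For all $x\in E$ and $t\in\Z$, $f_{t-s}^t(x)$ has an almost sure limit $X_t(x)$ as $s\to\infty$, and
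$$\sup_{t\in\Z}\Vert d(X_t(x),x_0)\Vert_p<\infty,\qquad \sup_{t\in\Z}\left\Vert d\left(f_{t-s}^t(x),X_t(x)\right)\right\Vert_p=O\left(\kappa^{s/m}\right).$$
\item For all $x,y\in E$, $X_t(x)=X_t(y)$ a.s. This common value is denoted by $X_t$.
\item If $\zeta$ is stationary, so is $((X_t,\zeta_t))_{t\in\Z}$. If $\zeta$ is also ergodic, so is $((X_t,\zeta_t))_{t\in\Z}$.
\item The process $X$ is adapted and solves (\ref{model}). Every adapted solution $Y$ of (\ref{model}) with $\sup_t\Vert d(Y_t,x_0)\Vert_p<\infty$ satisfies $Y_t=X_t$ a.s.\ for all $t$.
\end{enumerate}
\end{theo}

\paragraph{Note.} This is Theorem 2 of \citet{DT}, together with the first sentence of point 4, which is implicit there.

\subsection{A single map acting on processes}
For two $E$-valued processes $U$ and $V$, put
$$D(U,V)=\sup_{t\in\Z}\Vert d(U_t,V_t)\Vert_p.$$
We identify $U$ and $V$ when $U_t=V_t$ a.s.\ for all $t$, and we regard a point of $E$ as a constant process. Let $\B$ be the set of adapted processes $U$ with $D(U,x_0)<\infty$. By Minkowski's inequality, $D$ is a metric on $\B$.

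\begin{prop}\label{orbit}
Let $T:\B\to\B$ satisfy $D(T^mU,T^mV)\leq\kappa D(U,V)$ for all $U,V\in\B$. Then $T$ has exactly one fixed point $X\in\B$, and for every $U\in\B$,
$$D(T^nU,X)=O\left(\kappa^{n/m}\right),\qquad \lim_{n\to\infty}(T^nU)_t=X_t\ \mbox{ a.s.\ for all }t\in\Z.$$
\end{prop}

\paragraph{Notes}
\begin{enumerate}
\item One could show that $\B$ is complete, apply Banach's theorem and then use the Borel--Cantelli lemma. Each of these three steps sums a geometric series. The direct proof in Section \ref{prooforbit} sums only one.
\item Some step of this kind is to be expected, because Theorem \ref{main} contains both Banach's theorem (take $\zeta$ constant and deterministic) and the completeness of $\L^p$. For the latter, let $(W_n)_{n\geq0}$ be real random variables with $W_0=0$ and $\Vert W_{n+1}-W_n\Vert_p=O(2^{-n})$. Let every $\F_t$ be the whole $\sigma$-field and $f_t(x)=x/2+\zeta_t$, where $\zeta_{-n}=2^n(W_{n+1}-W_n)$ for $n\geq0$ and $\zeta_t=0$ for $t>0$. Then {\bf A1-A2} hold and $f_{-n}^0(0)=W_{n+1}$.
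\end{enumerate}

\subsection{Higher-order autoregressions}
Now let $E$ be a closed subset of $\R^k$, let $F:E^q\times E'\to E$ be measurable and consider
\begin{equation}\label{recur}
X_t=F(X_{t-1},\ldots,X_{t-q},\zeta_t),\qquad t\in\Z.
\end{equation}
Fix $o\in(0,1]$ and a norm $\Vert\cdot\Vert$ on $\R^k$. Let $\Delta(x,y)$ be the column vector with entries $|x_j-y_j|^{op}$, $1\leq j\leq k$, and let $\preceq$ be the coordinatewise order.
\begin{description}
\item[B1] The adapted process $\zeta$ is stationary and ergodic.
\item[B2] The moment $\E\Vert F(y,\zeta_1)\Vert^{op}$ is finite for each $y\in E^q$.
\item[B3] There are $k\times k$ matrices $A_1,\ldots,A_q$ with nonnegative entries, whose sum $A$ has spectral radius less than $1$, such that for each $t$, in the same sense as in {\bf A2},
$$\E\left[\Delta\left(F(y,\zeta_t),F(y',\zeta_t)\right)\mid\F_{t-1}\right]\preceq\sum_{i=1}^qA_i\Delta(y_i,y_i'),\qquad y,y'\in E^q.$$
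\end{description}

\begin{theo}[Debaly and Truquet]\label{autoreg}
Under {\bf B1-B3}, equation (\ref{recur}) has exactly one stationary adapted solution with $\E\Vert X_0\Vert^{op}<\infty$, and this solution is ergodic.
\end{theo}

\paragraph{Note.} This is Theorem 4 of \citet{DT}. Closedness of $E$ is not written there, but their reduction to Theorem \ref{main} needs it. Without it the statement fails for $E=(0,1)$, $q=1$ and $F(y,z)=y/2$.

\subsection{Comments on the assumptions}
In our proof, {\bf A1} and the first inequality of {\bf A2} serve only to show that $T$ maps $\B$ into itself. Theorem \ref{main} therefore remains true if both are replaced by the growth condition
$$\E\left[d^p(f_t(x),x_0)\mid\F_{t-1}\right]\leq Cd^p(x,x_0)+R_t,\qquad \sup_{t\in\Z}\E|R_t|<\infty,$$
for a constant $C$, again read in the sense of {\bf A2}.

It is essential that the null set in {\bf A2} does not depend on $(x,y)$. Let $(\varepsilon_t)_{t\in\Z}$ be i.i.d.\ uniform on $(0,1)$ and $f_t(x)=\varepsilon_t+\mathbf{1}_{\{x=\varepsilon_{t-1}\}}$ on $E=\R$. For each fixed pair $(x,y)$, we have $f_t(x)=f_t(y)$ a.s. Yet $f_{t-s}^t(x)$ almost surely alternates between $\varepsilon_t$ and $\varepsilon_t+1$ as $s$ increases.

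\subsection{Example}
Proposition \ref{orbit} can also be applied directly to a model. Take the Poisson autoregression with covariates treated in \citet{DT},
$$Y_t=N^{(t)}_{\lambda_t},\qquad \lambda_t=\beta_0+\pi'Z_{t-1}+\sum_{i=1}^q\left(\beta_i\lambda_{t-i}+\alpha_iN^{(t-i)}_{\lambda_{t-i}}\right).$$
The coefficients and covariates are nonnegative, $\sup_t\E(\pi'Z_t)<\infty$, the pair $(Z_t,N^{(t)})$ is $\F_t$-measurable, and $N^{(t)}$ is a unit Poisson process independent of $\F_{t-1}$. Let $(T\lambda)_t$ be the right-hand side of the second equation, with $E=\R_+$, $p=1$ and the filtration $(\F_{t-1})_{t\in\Z}$. Then $T0\in\B$, and the identity $\E|N^{(t)}_{U_t}-N^{(t)}_{V_t}|=\E|U_t-V_t|$ gives $D(TU,TV)\leq\gamma D(U,V)$ on $\B$, where $\gamma=\sum_i(\alpha_i+\beta_i)$. If $\gamma<1$, the proposition applies with $m=1$, whatever the number of lags.

\section{Conclusion}\label{conc}
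On the space of adapted processes, contraction in conditional expectation is the ordinary contraction of an iterate of one map. The main theorem of \citet{DT} and its extension to several lags both follow by comparing two orbits of that map, with no loss in the assumptions or in the rate. Their further results, on strictly exogenous covariates and on functional dependence, are separate statements and are not considered here.

\section{Proofs of the results}\label{proofs}

\subsection{Proof of Proposition \ref{orbit}}\label{prooforbit}
Let $U,V\in\B$ and write $U^n=T^nU$, $V^n=T^nV$. The finite number $\kappa^{-n/m}D(U^n,V^n)$ does not increase when $n$ is replaced by $n+m$, so it is bounded in $n$. Minkowski's inequality for nonnegative series then gives a finite constant $C=C(U,V)$ such that
\begin{equation}\label{key}
\sup_{t\in\Z}\Big\Vert\sum_{j\geq n}d\big(U^j_t,V^j_t\big)\Big\Vert_p\leq C\kappa^{n/m},\qquad n\geq0.
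\end{equation}
In particular, the series converges almost surely.
\begin{enumerate}
\item Take $V=TU$, so that $V^j=U^{j+1}$. Then $(U^n_t)_{n\geq0}$ is almost surely a Cauchy sequence in $E$. Its limit $U^\infty_t$, set to $x_0$ where it does not exist, is $\F_t$-measurable. The series in (\ref{key}) dominates $d(U^n_t,U^\infty_t)$, so $D(U^n,U^\infty)\leq C\kappa^{n/m}$. The case $n=0$ shows that $U^\infty\in\B$.

\item Take any $V\in\B$. The terms of a convergent series tend to zero, so $U^\infty=V^\infty$. Call this common limit $X$. If $TV=V$, then $V=V^\infty=X$.

\item Since $T^m$ is continuous for $D$, we have $T^mX=\lim_nU^{n+m}=X$. Hence $TX=T^{jm+1}X$ for every $j\geq0$. The right-hand side tends to $X$, as every orbit does, so $TX=X$. $\square$
\end{enumerate}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
Set $(TU)_t=f_t(U_{t-1})$. This map preserves adaptedness, and $(T^nU)_t=f_{t-n+1}^t(U_{t-n})$.

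We recall the disintegration formula \citep[Theorem 6.4]{Kall}. If $\nu$ is a regular conditional distribution of $\xi$ given a $\sigma$-field $\mathcal{G}$, $\eta$ is $\mathcal{G}$-measurable and $g\geq0$ is measurable, then $\E g(\eta,\xi)=\E\int g(\eta,z)\nu(dz)$. We may therefore put $(x,y)=(U_{t-1},V_{t-1})$ in {\bf A2} and take expectations. Taking the supremum over $t$, we get for $U,V\in\B$
$$D(TU,TV)\leq LD(U,V),\qquad D(T^mU,T^mV)\leq\kappa D(U,V).$$
By {\bf A1}, $D(TU,x_0)\leq LD(U,x_0)+D(Tx_0,x_0)<\infty$. Thus $T$ maps $\B$ into $\B$, and Proposition \ref{orbit} applies.

Points 1 and 2 are its conclusion for the constant process $U=x$, because $(T^{s+1}x)_t=f_{t-s}^t(x)$. Point 4 says that $X$ is the only fixed point of $T$ in $\B$.

For point 3, write $(T^nx_0)_t=h_n(\zeta_t,\zeta_{t-1},\ldots)$, where $h_n$ is measurable and does not depend on $t$. Let $h=\lim_nh_n$ where the limit exists and $h=x_0$ elsewhere. Then $X_t=h(\zeta_t,\zeta_{t-1},\ldots)$ a.s. So $((X_t,\zeta_t))_{t\in\Z}$ is the image of $\zeta$ under a measurable map that commutes with the shift. Such a map preserves stationarity. It also preserves ergodicity, since preimages of invariant sets are invariant. $\square$

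\subsection{Proof of Theorem \ref{autoreg}}
Give $E$ the complete metric $d(x,y)=(\sum_{j=1}^k|x_j-y_j|^{op})^{1/p}$ and fix $x_0\in E$. Then $\B$ consists of the adapted processes with $\sup_t\E\Vert U_t\Vert^{op}<\infty$. Set
$$(TU)_t=F(U_{t-1},\ldots,U_{t-q},\zeta_t),\qquad \delta(U,V)=\sup_{t\in\Z}\E\Delta(U_t,V_t),$$
the supremum being taken coordinatewise. The number $D^p(U,V)$ lies between the largest entry of $\delta(U,V)$ and the sum of its entries. For $U,V\in\B$, {\bf B3} and disintegration give
$$\E\Delta\left((TU)_t,(TV)_t\right)\preceq\sum_{i=1}^qA_i\,\E\Delta(U_{t-i},V_{t-i})\preceq A\,\delta(U,V),$$
that is, $\delta(TU,TV)\preceq A\,\delta(U,V)$. Since $Tx_0\in\B$ by {\bf B1-B2}, the choice $V=x_0$ shows that $T$ maps $\B$ into $\B$. By iteration,
$$D^p(T^nU,T^nV)\leq a_nD^p(U,V),$$
where $a_n$ is the sum of the entries of $A^n$. The spectral radius of $A$ is less than $1$, so $a_n\to0$, and Proposition \ref{orbit} applies with $\kappa=1/2$ and $m$ large. Hence (\ref{recur}) has exactly one solution in $\B$, a set that contains every stationary adapted process with a moment of order $op$. The last paragraph of Section \ref{proofmain} applies unchanged and shows that this solution is stationary and ergodic. $\square$

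\end{document}
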